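\documentclass{amsart}
\usepackage{a4wide,amssymb,mathrsfs}

\newtheorem{Pro}{Proposition}[subsection]
\newtheorem{Le}[Pro]{Lemma}
\newtheorem{Th}[Pro]{Theorem}
\newtheorem{Co}[Pro]{Corollary}
\theoremstyle{definition}
\newtheorem{De}[Pro]{Definition}
\newtheorem{Ex}[Pro]{Examples}
\numberwithin{equation}{subsection}

\def\smat#1{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\let\xto\xrightarrow
\def\ta{{\mathscr T}}
\def\pa{{\mathscr P}}
\def\ab{{\mathscr A}}
\def\sab{\underline{\mathscr A}}
\def\ba{{\mathscr B}}
\def\ca{{\mathscr C}}
\def\da{{\mathscr D}}
\def\ha{{\mathscr H}}
\def\ptr{{\sf Ptr}}
\def\Hom{{\sf Hom}}
\def\End{{\sf End}}
\def\Ker{{\sf Ker}\,}
\def\Cok{{\sf Coker}\,}
\def\Img{{\sf Im}\,}
\def\id{{\sf id}}
\def\tr{{\sf tr}}
\def\pr{{\sf pr}}
\def\zz{{\sf Z}}
\def\sg{{\sf Sg}}
\def\oo{{\mathrm O}}

\begin{document}

\title{Singular extensions and higher octahedral conditions}
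\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Our aim is to locate the octahedral axiom, and a sequence of refinements of it, in the description of triangulated categories by singular extensions.

Let $\ta$ be a triangulated category in the sense of Puppe, so that the octahedral axiom is not assumed. Pirashvili \cite{Pi} observed that the distinguished triangles form a square zero extension of the category of arrows of $\ta$, and he axiomatized such extensions under the name of pseudo-triangulated structures. The basic ones, called Toda structures, have as kernel an explicit bifunctor $\varDelta$, and a triangulation which comes from one of them is called a Toda triangulation. His main theorem \cite[6.2.1, 6.2.2]{Pi} says that a pseudo-triangulated structure dominates a Puppe triangulation iff three conditions hold: a certain embedding has a left adjoint $L$, the functor $L[-1]$ is right adjoint to another embedding, and certain Massey products contain the identity. The octahedral axiom is not treated there. It is now known to be independent of Puppe's axioms \cite{CILLSZ}, and criteria for it have been given by He and Le \cite{HL} and by D\'iaz Cabrera and Muro \cite{DM}.

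In Section \ref{main} we show that for a Toda structure the last two of the three conditions are redundant, and that the existence of $L$ gives much more than Puppe's axioms. To state this, recall that a morphism of distinguished triangles is good if its mapping cone is distinguished \cite{N91}. We say that $\ta$ satisfies $\oo_n$ if every chain of $n-1$ commutative squares can be filled in so that all composites are good. Thus $\oo_1$ is vacuous, and $\oo_2$ is the octahedral axiom by a theorem of Neeman. We prove in Section \ref{goodoct} that $\oo_3$ is the strengthened octahedral axiom of Beilinson, Bernstein and Deligne \cite[Remarque 1.1.13]{BBD}, which asks for two additional distinguished triangles. The existence of $L$ alone implies all the conditions $\oo_n$, so that
$$
\text{Toda}\ \Longrightarrow\ \cdots\ \Longrightarrow\ \oo_4\ \Longrightarrow\ \oo_3\ \Longrightarrow\ \oo_2\ \Longrightarrow\ \oo_1 .
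$$
A cohomological condition of a similar kind, sufficient for $\oo_2$, is due to Muro \cite{Mu}. For an arbitrary pseudo-triangulated structure we give a necessary and sufficient condition for it to dominate a Verdier triangulation. It resembles the criteria of \cite{HL,DM}, but it does not presuppose the rotation axiom.

Our second result is that none of these implications can be reversed. For every field $k$ and every $n\ge2$ we construct in Section \ref{strict} a $k$-linear triangulated category with finite dimensional morphism spaces which satisfies $\oo_n$ but not $\oo_{n+1}$. The case $n=1$ is the theorem of \cite{CILLSZ}. The case $n=2$ shows that the axiom of Beilinson, Bernstein and Deligne does not follow from Verdier's axioms. This question is recorded as open by Canonaco and Ornaghi \cite[Section 2]{CO}.

As in \cite{CILLSZ,HL}, the examples are obtained by twisting an algebraic triangulation with the help of Heller's classification \cite{He}. The difficulty is to find a twist which is compatible with all filtrations of length $n$, although these form a wild problem in general, and incompatible with one filtration of length $n+1$. We obtain it in Section \ref{flags} from Serre duality for bimodules and an estimate of a trace.

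\section{Preliminaries}

\subsection{Triangles and good morphisms}\label{triangles}

Categories are additive and essentially small. A \emph{triangle} $t=(f,u,v)$ is a diagram $A\xto fB\xto uC\xto vA[1]$ in which $uf$, $vu$ and $f[1]v$ vanish. We regard it as a periodic complex. Thus there are (periodic) homotopies, the shift of $t$ is $(-u,-v,-f[1])$, and the cone of a morphism $(a,b,c):t\to t'$ is
\begin{equation}\label{cone}
A'\oplus B\xto{\smat{f'&b\\0&-u}}B'\oplus C\xto{\smat{u'&c\\0&-v}}C'\oplus A[1]\xto{\smat{v'&a[1]\\0&-f[1]}}(A'\oplus B)[1].
\end{equation}
The homotopy category $\ha$ of triangles is a Verdier triangulated category. We call $(a,b,c)$ a \emph{fill-in} of the commutative square $(a,b):f\to f'$.

Let $\ta$ be a Puppe triangulated category. Contractible triangles are distinguished, and distinguished triangles are closed under shifts, finite sums and summands \cite[Sections 1.1--1.3]{N01}. Hence they are closed under homotopy equivalence. A morphism of distinguished triangles is \emph{good} if its cone is distinguished. This depends only on the isomorphism class of the morphism in $\ha$. The octahedral axiom holds iff every commutative square between the first morphisms of two distinguished triangles has a good fill-in \cite[Theorem 1.8]{N91}, \cite[Proposition 1.4.6]{N01}.

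\subsection{Coherent functors}\label{coherent}

Let $\ab={\sf mod}\,\ta$ be the category of finitely presented functors on $\ta$. It is a Frobenius abelian category. The objects of $\ta$ are projective and injective in $\ab$, and every object of $\ab$ is both a subobject and a quotient of one of them. A homological functor from $\ta$ to an abelian category extends to an exact functor on $\ab$ (see \cite{Fr}, \cite[Chapter 5]{N01}). We write $\sab$ for the stable category and $\Omega$ for its syzygy functor.

A triangle is \emph{exact} if it is acyclic as a complex in $\ab$. For such a triangle we put $\zz(t)=\Ker f$. This gives a triangle functor from the exact triangles in $\ha$ to $\sab$.

\begin{Le}\label{transport}
Attach two distinguished triangles $t_i$ and $s_i$ to each vertex $i$ of a quiver. To each arrow $i\to j$ attach a morphism $s_i\to s_j$ and a commutative square between the first morphisms of $t_i$ and $t_j$. Assume that the induced diagrams $\zz(t_\bullet)$ and $\zz(s_\bullet)$ are isomorphic in $\sab$. Then the squares have fill-ins for which the diagrams $t_\bullet$ and $s_\bullet$ are isomorphic in $\ha$.
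\end{Le}

\begin{proof}
We first show that a square $(a,b):f\to f'$ which induces zero in $\sab$ has a null-homotopic fill-in. The map $\zz(t)\to\zz(t')$ is the restriction of $v'[-1]h_0$ for some $h_0:A\to C'[-1]$. After subtracting the null-homotopic morphism defined by $h_0$, we may assume that $a$ vanishes on $\zz(t)$. Then $a=h_1f$ and $b-f'h_1=h_2u$ for some $h_1,h_2$, and $(a,b,u'h_2)$ is null-homotopic.

Any map $\zz(t)\to\zz(s)$ extends to a square, and so to a morphism $t\to s$. Suppose that $\phi:t\to s$ and $\psi:s\to t$ induce mutually inverse maps in $\sab$. By the first paragraph $\psi\phi$ and $\phi\psi$ are homotopic to morphisms of the form $(1,1,c)$, which are invertible. So $\phi$ is a homotopy equivalence.

Now lift the given isomorphism of diagrams to homotopy equivalences $t_i\to s_i$, and use them to transport the morphisms $s_i\to s_j$. The resulting squares differ from the given ones by squares inducing zero in $\sab$. We correct them by null-homotopic morphisms.
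\end{proof}

An exact triangle $t$ with $\zz(t)=M$ gives an extension $0\to M\to A\to B\to C\to M[1]\to0$ with class $\epsilon(t)\in{\sf Ext}^3(M[1],M)$. This class is an isomorphism $M[1]\to\Omega^{-3}M$ in $\sab$. We use the following form of Heller's theorem \cite[16.4, 16.5]{He}; see also \cite[Section 3]{CILLSZ}. Assume that idempotents split in $\ta$. There are natural classes $\delta_M$ such that an exact triangle $t$ is distinguished iff $\epsilon(t)=\delta_M$. If $\omega$ is an automorphism of the identity functor of $\sab$ which commutes with $\Omega$, then the exact triangles with
$$
\epsilon(t)\circ\omega_M[1]=\delta_M
$$
form another Puppe triangulation of the same category with translation. We denote it by $\ta^\omega$.

\subsection{Pseudo-triangulated categories}\label{pseudo}

We recall what is needed from \cite{Pi}. Let $\pa$ be a category with translation and $\pa^{[1]}$ its category of arrows. Put $!_X=(0\to X)$ and ${}^X!=(X\to0)$. For $f:A\to B$ and $f':A'\to B'$ the \emph{Toda bifunctor} is
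$$
\varDelta(f,f')=\Hom(A[1],B')\big/\bigl(f'\circ\Hom(A[1],A')+\Hom(B[1],B')\circ f[1]\bigr).
$$
A \emph{pseudo-triangulated structure} on $\pa$ consists of a singular (that is, square zero) extension
$$
0\to\varUpsilon\to\ptr\to\pa^{[1]}\to0
$$
and a transformation $\varphi:\varDelta\to\varUpsilon$, both compatible with translation. One requires $\varphi(f,f')$ to be bijective whenever $f$ or $f'$ is splittable; here $f$ is splittable if $fsf=f$ for some $s$. The structure is a \emph{Toda structure} if $\varphi$ is an isomorphism.

The distinguished triangles of a Puppe triangulation form a pseudo-triangulated structure, with $\varphi(h)=(0,0,u'hv)$. The triangulation is \emph{dominated} by $\ptr$ if this structure is a pushforward of $\ptr$. It is a \emph{Toda triangulation} if it is dominated by a Toda structure.

The functor $X\mapsto\,!_X$ lifts uniquely to a full embedding $!_?:\pa\to\ptr$. Suppose that this embedding has a left adjoint $L$. Then every arrow $f$ has a \emph{standard triangle}
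$$
t_f:\quad A\xto fB\xto{u_f}Lf\xto{v_f}A[1],
$$
and a morphism $x$ of $\ptr$ over a square $(a,b)$ gives a fill-in $(a,b,Lx)$. The unit $f\to\,!_{Lf}$ lies over $(0,u_f)$. The following facts are in \cite[4.1.2, 6.2.1]{Pi}. The functors $\Hom(-,X)$ turn $t_f$ into a long exact sequence. The triangles isomorphic to standard ones satisfy all of Puppe's axioms except possibly rotation. If they satisfy this axiom too, then they form a triangulation dominated by $\ptr$. Conversely, if $\ptr$ dominates a Puppe triangulation, then $L$ exists and the standard triangles are distinguished \cite[3.2.1, 6.1.1]{Pi}.

By construction $v_f$ corresponds under the adjunction to $\varphi(\id_{A[1]}):f\to\,!_{A[1]}$. So the naturality of $\varphi$ gives
\begin{equation}\label{flash}
L(\varphi(h))=u_{f'}\,h\,v_f\qquad\text{for }h:A[1]\to B'.
\end{equation}

\section{Higher octahedral conditions}

In this section $\ta$ is a Puppe triangulated category.

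\subsection{Chains and flags}

\begin{De}
The category $\ta$ satisfies $\oo_n$ if the following holds. For any distinguished triangles $t_1,\dots,t_n$ and any commutative squares $f_1\to f_2\to\dots\to f_n$ between their first morphisms, there are fill-ins $t_1\to\dots\to t_n$ such that all composites $t_i\to t_j$, $i<j$, are good.
\end{De}

An \emph{$n$-flag} in an abelian category is a chain $0=M_0\subset M_1\subset\dots\subset M_n$. Its \emph{subquotients} are the objects $M_j/M_i$, $0\le i<j\le n$. A flag of triangles is \emph{distinguished} if its inclusions split in each degree and all its subquotients are distinguished. In that case $\zz(t_j/t_i)=\zz(t_j)/\zz(t_i)$.

\begin{Pro}\label{forms}
The following conditions are equivalent.
\begin{itemize}
\item[i)] $\ta$ satisfies $\oo_n$.
\item[ii)] Every $n$-flag in $\ab$ is isomorphic to $\zz(t_\bullet)$ for a distinguished flag $t_\bullet$.
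\item[iii)] Every chain $M_1\to\dots\to M_n$ in $\sab$ is isomorphic to $\zz(t_\bullet)$ for a chain of distinguished triangles in which all composites are good.
\end{itemize}
\end{Pro}

\begin{proof}
Assume i), and let $M_\bullet$ be a flag. The horseshoe lemma gives a flag $f_1\subset\dots\subset f_n$ of arrows of $\ta$, split in each degree, with $\Ker(f_j/f_i)=M_j/M_i$. By the snake lemma the maps $\Cok f_i\to\Cok f_j$ are monomorphisms. Choose distinguished triangles $t_i$ on the $f_i$, and fill-ins with good composites. The exact sequences
\begin{equation}\label{third}
0\to\Cok f_i\to C_i\to M_i[1]\to0
\end{equation}
show that the maps $C_i\to C_j$ are monomorphisms. They split because $C_i$ is injective, and split monomorphisms have cokernels in $\ta$. So $t_j/t_i$ is homotopy equivalent to the cone of $t_i\to t_j$, which is distinguished. This proves ii).

Any chain in $\sab$ is isomorphic to a flag, as one sees by adding injective summands. So ii) implies iii). Finally iii) implies i) by Lemma \ref{transport}.
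\end{proof}

\begin{Ex}\label{ex}
(1) The homotopy category of a pretriangulated dg category satisfies every $\oo_n$. Indeed, the flag of arrows in the above proof can be represented by a triangular matrix of closed morphisms, and its cone gives a distinguished flag.

(2) The category of finitely generated free $\mathbb Z/4$-modules, with the triangulation of \cite{MSS}, satisfies every $\oo_n$. Here $\sab$ is the category of finite dimensional $\mathbb F_2$-vector spaces. So any chain is a sum of chains whose terms are $0$ or $\mathbb F_2$ and whose maps between nonzero terms are identities. These are realized by copies of the triangle $(2,2,2)$. This triangulation is not a Toda triangulation \cite[Section 5.7]{Pi}.
\end{Ex}

\subsection{Good octahedra}\label{goodoct}

Let $X\xto fY\xto gW$ be morphisms, and fix distinguished triangles $(f,u_f,v_f)$ and $(g,u_g,v_g)$ with third objects $C_f$ and $C_g$. An \emph{octahedron} on $f,g$ consists of a distinguished triangle $(gf,u,v)$ with third object $E$, and morphisms $\alpha:C_f\to E$, $\beta:E\to C_g$, such that
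\begin{equation}\label{octeq}
\alpha u_f=ug,\qquad v\alpha=v_f,\qquad\beta u=u_g,\qquad v_g\beta=f[1]v,
\end{equation}
and $(\alpha,\beta,u_f[1]v_g)$ is distinguished. Following \cite{CO} we call it \emph{good} if the two triangles of \cite[Remarque 1.1.13]{BBD},
$$
s:\ Y\xto{\smat{g\\u_f}}W\oplus C_f\xto{(u,\,-\alpha)}E\xto{v_g\beta}Y[1],\qquad
s':\ Y\xto{ug}E\xto{\smat{\beta\\-v}}C_g\oplus X[1]\xto{(v_g,\,f[1])}Y[1],
$$
are distinguished as well.

\begin{Pro}\label{bbd}
The category $\ta$ satisfies $\oo_3$ iff every pair of composable morphisms has a good octahedron.
\end{Pro}

\begin{proof}
A \emph{span} is a pair $(q,r)$ of morphisms with a common source. Call a span of distinguished triangles good if $q$, $r$ and $\smat{q\\r}$ are good.

Consider a triangle $s=\bigl(\smat{g\\u_f},(u,-\alpha),\partial\bigr)$ together with morphisms
$$
q=(1,\pr_1,\beta):s\to(g,u_g,v_g),\qquad r=(1,\pr_2,-v):s\to(u_f,v_f,-f[1]).
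$$
To give these data is to give $u,v,\alpha,\beta$ satisfying \eqref{octeq}, $\beta\alpha=0$ and $vu=0$, with $\partial=v_g\beta$. In the cones \eqref{cone} of $q$, $r$ and $\smat{q\\r}$ we cancel the identity components coming from $1$, $\pr_1$ and $\pr_2$. This shows that the cones are homotopy equivalent to
$$
(\alpha,\beta,u_f[1]v_g),\qquad(-u,-v,-(gf)[1]),\qquad s'
$$
respectively. So a good octahedron on $f,g$ is the same as a distinguished triangle $s$ on $\smat{g\\u_f}$ with a good span of fill-ins of the squares $(1,\pr_1)$ and $(1,\pr_2)$.

These squares induce the span $\Ker g\supset\Ker g\cap\Img f\subset\Img f$. Every span in $\sab$ is isomorphic to one of this form: make both maps monomorphisms by adding injective summands, and embed their pushout in an object $Y$ of $\ta$. By Lemma \ref{transport}, good octahedra always exist iff every span in $\sab$ is isomorphic to the image under $\zz$ of a good span.

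In a triangulated category, a span $(q,r)$ gives a chain $\bullet\xto{r'}\bullet\xto q\bullet$, where $r'$ is the fibre of $r$. This is a bijection on isomorphism classes, and it commutes with $\zz$. In $\ha$ the cone of $r'$ is the target of $r$, the source of $r'$ is a shift of the cone of $r$, and the cone of $qr'$ is isomorphic to the cone of $\smat{q\\r}$. Hence good spans correspond to chains of three distinguished triangles with good composites. Now apply Proposition \ref{forms} iii).
\end{proof}

\subsection{Twisting}

Assume that idempotents split in $\ta$, and let $\omega$ be as in Section \ref{coherent}. A \emph{lift} of $\omega$ to a flag $M_\bullet$ is an endomorphism of the flag which represents $\omega$ on every subquotient. For $n=2$ the next statement is contained in \cite[Theorem B]{HL}.

\begin{Pro}\label{twist}
Let $\ta$ satisfy $\oo_n$. If $\omega$ lifts to an automorphism of every $n$-flag, then $\ta^\omega$ satisfies $\oo_n$. If $\ta^\omega$ satisfies $\oo_n$, then $\omega$ lifts to every $n$-flag.
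\end{Pro}

\begin{proof}
We use Proposition \ref{forms} ii). Write a given flag as $M_\bullet=\zz(t_\bullet)$ with $t_\bullet$ distinguished in $\ta$. Let $e$ be an automorphism lifting $\omega$. Replace the third morphisms $C_i\to M_i[1]\to A_i[1]$ by
$$
C_i\to M_i[1]\xto{e[1]}M_i[1]\to A_i[1].
$$
We obtain a flag $t'_\bullet$ with $\epsilon(t'_j/t'_i)\circ e[1]=\epsilon(t_j/t_i)$. So it is distinguished in $\ta^\omega$.

Conversely, let $t'_\bullet$ be a distinguished flag in $\ta^\omega$ with $\zz(t'_\bullet)=M_\bullet$. The flags $t_\bullet$ and $t'_\bullet$ give two sequences $0\to M_\bullet\to A_\bullet\to B_\bullet\to C_\bullet\to M_\bullet[1]\to0$ which are exact on all subquotients. Their middle terms are split flags of injective objects. A map from a flag $N_\bullet$ to the split flag with successive quotients $I_i$ is a family of maps $N_n/N_{i-1}\to I_i$. Hence such a map extends along any morphism of flags which is a monomorphism on all subquotients. So the identity of $M_\bullet$ extends to a morphism from the first sequence to the second. Let $e[1]$ be its last component. Then $\epsilon(t'_j/t'_i)\circ e[1]=\delta=\epsilon(t'_j/t'_i)\circ\omega[1]$. Since $\epsilon(t'_j/t'_i)$ is invertible in $\sab$, the map $e$ is a lift of $\omega$.
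\end{proof}

\section{Pseudo-triangulated versus Verdier triangulated categories}\label{main}

\subsection{The standard triangle of a cone}

Let $\ptr$ be a pseudo-triangulated structure on $\pa$ for which $L$ exists. Let $x:f\to f'$ be a morphism of $\ptr$ over $(a,b)$. Write $t_f=(f,u,v)$ and $C=Lf$. Let
$$
g=\smat{f'&b\\0&-u}:A'\oplus B\to B'\oplus C,
$$
and let $m:f'\to g$ be a morphism of $\ptr$ over the inclusions of the first summands.

\begin{Le}\label{key}
If $\varphi(f,g)$ is surjective, then there is a morphism $y:A[1]\to Lg$ such that
$$
Lm\circ Lx=u_g\smat{0\\1}+yv,\qquad v_gy=\smat{a[1]\\-f[1]}.
$$
\end{Le}

\begin{proof}
The square underlying $mx$ is a sum of three squares $f\to g$:
$$
\Bigl(\smat{a\\0},\smat{b\\0}\Bigr)=\Bigl(\smat{0\\f},\smat{b\\-u}\Bigr)+\Bigl(0,\smat{0\\u}\Bigr)+\Bigl(\smat{a\\-f},0\Bigr).
$$
They factor through the arrows $\id_B$, $!_C$ and ${}^A!$ respectively. Lift these factorizations to $\ptr$, using the unit for $f\to\,!_C$, and apply $L$. Exactness of standard triangles gives $L(\id_B)=0$ and $L({}^A!)\cong A[1]$. So the three lifts give $0$, $u_g\smat{0\\1}$ and $y_0v$, where $v_gy_0=\smat{a[1]\\-f[1]}$. Their sum differs from $mx$ by an element $\varphi(h)$. By \eqref{flash} we can take $y=y_0+u_gh$.
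\end{proof}

\subsection{The main result}

When $L$ exists we consider the following condition.
\begin{itemize}
\item[(C)] For every short exact sequence of arrows $f'\to g\to f''$ which splits in each degree, the two squares have fill-ins $t_{f'}\to t_g\to t_{f''}$ with zero composite.
\end{itemize}

\begin{Th}\label{thmA}
Let $\ptr$ be a pseudo-triangulated structure on $\pa$.
\begin{itemize}
\item[a)] Assume that $\varphi$ is surjective, as it is for a Toda structure. Then $\ptr$ dominates a Puppe triangulation iff $!_?:\pa\to\ptr$ has a left adjoint $L$. In this case every morphism of $\ptr$ induces a good morphism of triangles, and the triangulation satisfies $\oo_n$ for all $n$.
\item[b)] In general, $\ptr$ dominates a Verdier triangulation iff $L$ exists and {\rm(C)} holds.
\end{itemize}
\end{Th}

\begin{proof}
In both parts the existence of $L$ is necessary by Section \ref{pseudo}. So we assume that it exists.

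a) The two equations of Lemma \ref{key} say that $(1,1,(Lm,y))$ is a morphism from the cone \eqref{cone} of $(a,b,Lx)$ to $t_g$. Both triangles become exact under all $\Hom(-,X)$, so this is an isomorphism by the five lemma and the Yoneda lemma. Thus the cone of $(a,b,Lx)$ is isomorphic to a standard triangle for every $x$. Taking $f'=(0\to0)$ gives the rotation axiom. Hence we have a Puppe triangulation dominated by $\ptr$, in which all morphisms $(a,b,Lx)$ are good. To verify $\oo_n$, lift each square of a chain to $\ptr$. All composites again come from $\ptr$.

b) In a Verdier triangulated category (C) follows from the $3\times3$ lemma \cite[Proposition 1.1.11]{BBD} applied to the square $f'\to g$. The arrow induced there on the quotients is $f''$, because the quotient maps are epimorphisms.

Conversely, assume (C). We first prove the rotation axiom. Take $x=\id_f$. Then $g=\smat{1\\-u}(f,1)$ satisfies $gsg=g$ for $s=\smat{0&0\\1&0}$. So $\varphi(f,g)$ is bijective and Lemma \ref{key} applies. Apply (C) to the sequence $f\to g\to-u$, and let $c',c''$ be the third components of the fill-ins.

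The difference $d=c'-Lm$ satisfies $du=0$ and $v_gd=0$. In particular $d=d'v$ for some $d'$. Exactness of $t_g$ gives first $1-gs=s'u_g$ and then $1-u_gs'=s''v_g$ for some $s',s''$. Therefore $d=u_gs'd'v$. Replacing $y$ by $y+u_gs'd'$, we get
$$
c'=u_g\smat{0\\1}+yv,\qquad v_gy=\smat{1\\-f[1]}.
$$
Write $t_{-u}=(-u,u'',v'')$. From $c''c'=0$ we obtain $u''=-c''yv$. We also have $v''c''y=\pr_2v_gy=-f[1]$. So $(1,1,c''y)$ is a morphism $(-u,-v,-f[1])\to t_{-u}$, and it is invertible by the five lemma. This proves the rotation axiom. Hence $\ptr$ dominates a Puppe triangulation.

It remains to verify condition ii) of Proposition \ref{forms} for $n=2$. By the horseshoe lemma, a short exact sequence in ${\sf mod}\,\pa$ is the sequence of kernels of a short exact sequence of arrows which splits in each degree. The sequence of cokernels is then exact too. By (C) the third terms of the standard triangles form a complex. By \eqref{third} and the nine lemma this complex is short exact, and so it splits. We have obtained a distinguished $2$-flag.
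\end{proof}

\begin{Co}
In a Toda triangulated category every pair of composable morphisms has a good octahedron.
\end{Co}

\begin{proof}
Combine Theorem \ref{thmA} a) with Proposition \ref{bbd}.
\end{proof}

\section{Flags of complexes}\label{flags}

From now on $k$ is a field and $n\ge2$. Modules are finite dimensional right modules unless stated otherwise, and $D=\Hom_k(-,k)$. Let $R_m$ be the algebra of triangular $m\times m$ matrices. Its modules are the chains of $m$ vector spaces.

\subsection{A trace estimate}

Put $\Gamma=k[x]/(x^{n+2})$, and let $\sg_m$ be the quotient of $D^b(\Gamma\otimes R_m)$ by the perfect complexes. The Gorenstein projective $\Gamma\otimes R_m$-modules are the $m$-flags of $\Gamma$-modules \cite{Zh}. So by Buchweitz's theorem \cite[Theorem 4.4.1]{Bu}, $\sg_m$ is $\Gamma$-linearly equivalent to the category of such flags modulo split flags of free modules. Thus an endomorphism of a flag $V_\bullet$ vanishes in $\sg_m$ iff it is a sum of composites
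\begin{equation}\label{null}
V_m\to V_m/V_i\to F\to V_{i+1}\subset V_m,\qquad 0\le i<m,\quad F\text{ free}.
\end{equation}

The next lemma is a version for flags of the fact that the annihilator of the singularity category of a plane curve singularity is its conductor \cite{Wa,Es}. We give a direct proof.

\begin{Le}\label{conductor}
The element $x^n$ annihilates $\sg_n$, but it does not annihilate $\sg_{n+1}$.
\end{Le}

\begin{proof}
Put $a=n+2$ and $\mathscr O=k[[x]]$. Write a given $n$-flag as $V_i=L_i/L_0$, where $L_0\subset\dots\subset L_n$ are $\mathscr O$-lattices in a finite dimensional $k((x))$-vector space. Put $L_{n+1}=x^{-a}L_0$, which contains $L_n$.

Let $\psi$ be an endomorphism of this space with $\psi L_{i+1}\subset L_i$ for $0\le i\le n$. Then $x^{-a}\psi^{n+1}$ preserves $L_{n+1}$. So the eigenvalues of $\psi$ have valuation at least $a/(n+1)>1$, and therefore its trace lies in $x^2\mathscr O$. With respect to the trace form, the lattice of all such $\psi$ is dual to $\sum_i\Hom(L_i,L_{i+1})$. It follows that
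$$
x^{-2}=h_0+\dots+h_n,\qquad h_iL_i\subset L_{i+1}.
$$
The map $x^ah_i$ sends $L_i$ into $L_0$, and $x^{-a}L_i$ into $L_{i+1}$. For $i=n$ it induces zero on $V_n$. For $i<n$ it induces a composite \eqref{null} with $F=x^{-a}L_i/L_i$. The sum of these maps is $x^n$, which proves the first assertion.

For the second, take the $(n+1)$-flag $U_i=x^{a-i}\Gamma$. Multiplication by $x^n$ is nonzero on $U_{n+1}=x\Gamma$. On the other hand $U_{n+1}/U_i$ is killed by $x^{a-1-i}$, so its image in a free module $F$ lies in $x^{i+1}F$, while $x^{i+1}$ kills $U_{i+1}$. Hence all composites \eqref{null} vanish.
\end{proof}

\subsection{Bimodules attached to a flag}

Put $R=R_{n+1}$. Let $\ba$ be the abelian category of bounded complexes of $R$-modules, and $\da$ the bounded derived category of $R$-bimodules. For $V\in\ba$ we let $\tr:DV\otimes V\to DR$ be the dual of the action map $R\to\End_k(V)$. For a flag $\Xi=(V_1\subset\dots\subset V_m)$ in $\ba$ we put
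$$
P(\Xi)=\bigoplus_{i<j}D(V_j/V_i)\otimes(V_j/V_i),\qquad
S(\Xi)=(DV_m\otimes V_m)\Big/\sum_iD(V_m/V_i)\otimes V_i .
$$
The dual of $S(\Xi)$ is the complex of $k$-linear endomorphisms of $V_m$ preserving the flag. Passing to subquotients and dualizing, we obtain an exact sequence
\begin{equation}\label{kps}
0\to K(\Xi)\xto{\iota_\Xi}P(\Xi)\xto{\pi_\Xi}S(\Xi)\to0.
\end{equation}
The trace factors through $S(\Xi)$, and the components of $\tr\circ\pi_\Xi$ are the traces of the subquotients.

Let $\sigma$ be the standard $(n+1)$-flag in $k^{n+1}$, placed in degree zero. The algebra of its $k$-linear endomorphisms is $R$, so $S(\sigma)=DR$. Its subquotients are the indecomposable $R$-modules, each occurring once. For $\sigma$ we write \eqref{kps} as
$$
0\to K\xto\iota P\xto\pi DR\to0.
$$

\begin{Le}\label{retract}
If $\Xi$ is an $n$-flag, then $DR$ is not a direct summand of $S(\Xi)$ in $\da$.
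\end{Le}

\begin{proof}
Regard $\Xi$ as the complex $\bigoplus_iV_i$ of $R_n$-$R$-bimodules. Its terms are projective over $R_n$, and
$$
DS(\Xi)=\Hom_{R_n}(\Xi,\Xi)=\Xi^\vee\otimes^{\mathbf L}_{R_n}\Xi,\qquad\text{where }\Xi^\vee=\Hom_{R_n}(\Xi,R_n).
$$
If $R$ were a summand of this complex, then every $U\in D^b(\Gamma\otimes R)$ would be a summand of $(U\otimes_R^{\mathbf L}\Xi^\vee)\otimes^{\mathbf L}_{R_n}\Xi$. The functor $-\otimes^{\mathbf L}_{R_n}\Xi$ is $\Gamma$-linear and preserves perfect complexes. So every object of $\sg_{n+1}$ would be a summand of an object in the image of a $\Gamma$-linear functor $\sg_n\to\sg_{n+1}$. This contradicts Lemma \ref{conductor}.
\end{proof}

Call a morphism $\rho:P(\Xi)\to P$ in $\da$ \emph{admissible} if $\pi\rho=\tr\circ\pi_\Xi$. Call an object of $\da$ \emph{elementary} if it is a finite sum of objects $DY\otimes V$ with $Y,V\in\ba$. Since $R\otimes R^{\rm op}$ has finite global dimension, $\da$ has a Serre functor $\mathbb S$ \cite{Ha}. It is the tensor product of the two Nakayama functors, so it permutes the elementary objects.

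\begin{Le}\label{eta}
Every morphism from an elementary object to $DR$ factors through $\pi$. Moreover, there is a morphism $\eta:P\to\mathbb SK$ such that $\eta\iota\ne0$, while $\eta\rho\iota_\Xi=0$ for all $n$-flags $\Xi$ and all admissible $\rho$.
\end{Le}

\begin{proof}
Since $R$ is hereditary, an elementary object is a sum of objects $DX\otimes V$ with $X$ an indecomposable module. We have $\Hom_\da(DX\otimes V,DR)=\Hom_{D^b(R)}(V,X)$, naturally in $V$, and the trace of $X$ corresponds to $\id_X$. This proves the first assertion.

Let $\partial:DR[-1]\to K$ be the connecting morphism. We have just shown that $\Hom(E,\partial)=0$ for all elementary $E$. By Serre duality $\Hom(\partial,E)=0$ for all such $E$. So every morphism from $K$ to an elementary object extends along $\iota$. Note also that $\End_\da(DR)=k$. If $\partial$ were zero, then $DR$ would be a summand of some $DX\otimes X$, which is $S(\Xi)$ for the constant flag $X=\dots=X$. Thus $\partial\neq0$ by Lemma \ref{retract}.

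Let $\mathfrak I\subset\Hom_\da(K,P)$ be the subspace spanned by the morphisms $\rho\iota_\Xi s$, where $\Xi$ is an $n$-flag, $\rho$ is admissible and $s:K\to K(\Xi)$ is arbitrary. We claim that $\iota\notin\mathfrak I$.

Consider one such generator. Complete $\rho$ and $\tr$ to a morphism $(r,\rho,\tr)$ from the triangle of \eqref{kps} to the triangle of $\sigma$. Then $\rho\iota_\Xi s=\iota rs$. Since $P(\Xi)$ is elementary, $\iota_\Xi s$ extends along $\iota$. So $s$ is part of a morphism of triangles $(s,s',s'')$ in the opposite direction. The endomorphism $\tr\circ s''$ of $DR$ is a scalar, and it vanishes by Lemma \ref{retract}. Hence $rs\partial=0$.

Now suppose that $\iota=\sum_\mu\iota r_\mu s_\mu$. As $K$ and $DR$ are concentrated in degree zero, $\Hom_\da(K,DR[-1])=0$. It follows that $\sum_\mu r_\mu s_\mu=\id_K$. This gives $\partial=0$, a contradiction, and the claim is proved.

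Choose a linear form on $\Hom_\da(K,P)$ which kills $\mathfrak I$ but not $\iota$. By Serre duality it corresponds to a morphism $\eta:P\to\mathbb SK$. For any $o:N\to P$, the composite $\eta o$ vanishes iff the form kills $os$ for all $s:K\to N$. So $\eta$ has the required properties.
\end{proof}

\subsection{A class which lifts to short flags only}

Represent $\mathbb SK$ by a bounded complex $\mathsf G$ of injective bimodules. For $V\in\ba$ put $JV=\Hom_R(DV,\mathsf G)$, where $\Hom_R$ refers to the left module structures. Then $J:\ba\to\ba$ is exact, and $JV=V\otimes_RG$ for the bounded complex $G=JR$. The terms of $G$ are sums of bimodules $Re\otimes D(Re')$, with $e,e'$ idempotents. In particular $JV$ is a complex of injective modules.

\begin{Pro}\label{class}
There are homotopy classes of chain maps $\eta_V:V\to JV$, $V\in\ba$, compatible with isomorphisms, with the following property. Every $n$-flag $\Xi$ in $\ba$ admits a morphism of flags $\Xi\to J\Xi$ which represents $\eta$ on all subquotients, while the flag $\sigma$ admits no such morphism.
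\end{Pro}

\begin{proof}
By adjunction, chain maps $V\to JV$ correspond to chain maps $DV\otimes V\to\mathsf G$. Their homotopy classes correspond to morphisms in $\da$. Morphisms of flags $\Xi\to J\Xi$ correspond to chain maps $S(\Xi)\to\mathsf G$, and passing to subquotients corresponds to composing with $\pi_\Xi$. So a family of homotopy classes on the subquotients comes from a morphism of flags iff the corresponding morphism $P(\Xi)\to\mathsf G$ vanishes on $K(\Xi)$ in $\da$.

By Lemma \ref{eta} we can choose $\rho_V:DV\otimes V\to P$ with $\pi\rho_V=\tr$. Put $\eta_V=\eta\rho_V$. Arbitrary such choices on the subquotients of an $n$-flag form an admissible morphism, so the resulting classes come from a morphism of flags. Apply this to the constant flag $V=\dots=V$, with two different choices on the subquotients $V_1/V_0$ and $V_2/V_0$. We see that $\eta_V$ is independent of $\rho_V$. Hence it is also compatible with isomorphisms. For $\sigma$ we may take the inclusions of the summands of $P$ as the $\rho_V$, and the obstruction is $\eta\iota\ne0$.
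\end{proof}

\section{Strictness of the conditions $\oo_n$}\label{strict}

We now transfer the classes $\eta_V$ to the coherent functors on a triangulated category.

\subsection{Factorizations of $z^3$}

Let $z$ be a variable of degree $2$. A \emph{factorization} is a graded $R[z]$-module $X=\bar X\otimes k[z]$, with $\bar X$ a finite dimensional graded $R$-module, together with an $R[z]$-linear map $d$ of degree $3$ such that $d^2=z^3$. Factorizations form a pretriangulated dg category $\ca$. Its morphisms of degree $m$ are the $R[z]$-linear maps of degree $3m$, and its differential is the graded commutator with $d$.

Let $HX$ be the homology of $(X/zX,d)$, equipped with the Bockstein operator of the sequence
$$
0\to X/zX\xto zX/z^2X\to X/zX\to0 .
$$
This operator has degree $1$, and its square is zero because $d^2=0$ on $X/z^3X$. We obtain a homological functor $H:H^0\ca\to\ba$.

Define a dg functor $J:\ca\to\ca$ by
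$$
JX=X\otimes_RG,\qquad d(\xi\otimes g)=d\xi\otimes g+(-1)^{|\xi|}z\xi\otimes d_Gg .
$$
The terms of $G$ are projective as left modules, so $HJX=JHX$ as complexes.

\begin{Le}\label{cofree}
The complexes $HX$ are acyclic, and $H:\Hom_{H^0\ca}(X,JY)\to\Hom_\ba(HX,JHY)$ is bijective for all $X,Y$.
\end{Le}

\begin{proof}
First consider factorizations over $k$ instead of $R$. By the graded Smith normal form, each of them is a sum of a contractible factorization and of factorizations $E_m$, $m\in\mathbb Z$. Here $E_m$ has generators $e_0,e_1$ of degrees $m,m+1$, with $de_0=ze_1$ and $de_1=z^2e_0$. The complex $HE_m$ is $k\xto1k$ in degrees $m,m+1$. This proves acyclicity, also over $R$.

A closed morphism $E_m\to Y$ is determined by the image of $e_0$, which can be any $y$ of degree $m$ with $dy\in zY$. The morphism is null-homotopic iff $y\in dY+zY$. So both $\Hom_{H^0\ca}(E_m,Y)$ and $\Hom(HE_m,HY)$ are identified with $(HY)^m$. Thus $H$ is fully faithful over $k$.

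Now let $Y'$ be a factorization over $k$. Morphisms $X\to Y'\otimes D(Re')$ are the same as morphisms $Xe'\to Y'$ over $k$, and the same holds for complexes. So $H$ is bijective on morphisms with target $Y'\otimes D(Re')$ or a shift of it. The stupid truncations of $G$ give a finite filtration of $JY$ whose quotients are sums of such objects. The functor $H$ takes each step of this filtration to a short exact sequence of bounded acyclic complexes of injective modules, and such a sequence splits in $\ba$. The five lemma completes the proof.
\end{proof}

\subsection{A square zero extension}\label{extension}

Let $\ca'$ be the dg category with the same objects as $\ca$ and with
$$
\ca'(X,Y)=\ca(X,Y)\oplus\ca(X,JY),\qquad(\phi,\gamma)(\phi',\gamma')=(\phi\phi',\,J(\phi)\gamma'+\gamma\phi').
$$
Let $\ta_0$ and $\ta$ be the idempotent completions of the homotopy categories of twisted complexes over $\ca$ and $\ca'$. Their morphism spaces are finite dimensional, and $\ta$ satisfies every $\oo_m$ by Example \ref{ex} (1). The inclusion and the projection induce triangle functors $\ta_0\xto{\sf i}\ta\xto{\sf p}\ta_0$ with composite the identity. Put $\ab_0={\sf mod}\,\ta_0$ and $\ab={\sf mod}\,\ta$. The functors ${\sf i}$, $H$ and $H{\sf p}$ extend to exact functors on these categories. We write $H$ also for $H{\sf p}$.

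\begin{Le}\label{kappa}
There is a natural homomorphism $\kappa:\Hom_\ba(HM,JHN)\to\Hom_\ab(M,N)$, for $M,N\in\ab$, with the following properties.
\begin{itemize}
\item[i)] Any composite of two morphisms in the image of $\kappa$ is zero.
\item[ii)] If $\gamma$ is null-homotopic, then $\kappa(\gamma)$ vanishes in $\sab$.
\item[iii)] For $M,N\in\ab_0$ the maps ${\sf i}$ and $\kappa$ give a natural decomposition
$$
\Hom_\ab({\sf i}M,{\sf i}N)=\Hom_{\ab_0}(M,N)\oplus\Hom_\ba(HM,JHN).
$$
If a morphism vanishes in $\sab$, then its second component is null-homotopic.
\end{itemize}
\end{Le}

\begin{proof}
The kernel of $\ca'\to\ca$ has square zero. So for twisted complexes $X,Y$ over $\ca'$, the kernel of ${\sf p}$ on the morphism complex is $\ca({\sf p}X,J{\sf p}Y)$, naturally in $X$ and $Y$. It is a natural direct summand if $X$ and $Y$ come from $\ca$. Taking $H^0$, using Lemma \ref{cofree} and passing to summands, we obtain $\kappa$ for objects of $\ta$ and the decomposition in iii) for objects of $\ta_0$. All the bifunctors involved are left exact in each variable. So $\kappa$ and the decomposition extend to all $M,N$ by means of a presentation of $M$ and a copresentation of $N$.

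By construction $H\kappa(\gamma')=0$. Naturality gives $\kappa(\gamma)\kappa(\gamma')=\kappa(\gamma\circ H\kappa(\gamma'))=0$, which is i).

For ii), embed $M$ in an object $Y$ of $\ta$. Since $JHN$ is a complex of injective modules, a null-homotopic map $\gamma$ extends along $HM\to HY$. So $\kappa(\gamma)$ factors through $Y$.

Finally, embed $M\in\ab_0$ in an object $Y$ of $\ta_0$. A morphism ${\sf i}M\to{\sf i}N$ which vanishes in $\sab$ factors through ${\sf i}Y$. So its second component factors through the acyclic complex $HY$. A map from an acyclic complex to a bounded complex of injectives is null-homotopic.
\end{proof}

\subsection{The examples}

\begin{Th}\label{thmB}
Let $k$ be a field and $n\ge2$. There is a $k$-linear Verdier triangulated category, with split idempotents and finite dimensional morphism spaces, which satisfies $\oo_n$ but not $\oo_{n+1}$.
\end{Th}

\begin{proof}
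Let $\ta$ be the category of Section \ref{extension}. For $M\in\ab$ put
$$
\omega_M=\id_M+\kappa(\eta_{HM}).
$$
By Lemma \ref{kappa} i) and ii) this is a well-defined automorphism of $M$ in $\sab$.

Let $M_\bullet$ be an $n$-flag in $\ab$. Since $H$ is exact, $HM_\bullet$ is an $n$-flag in $\ba$. Proposition \ref{class} gives a morphism of flags $\gamma:HM_\bullet\to JHM_\bullet$ which represents $\eta$ on all subquotients. By naturality of $\kappa$, the map $\id+\kappa(\gamma)$ is an automorphism of $M_\bullet$ which represents $\omega$ on all subquotients.

Since $n\geq2$, this applies to every short exact sequence in $\ab$. Hence $\omega$ commutes in $\sab$ with monomorphisms and with epimorphisms, and so with all morphisms. Applying it to the sequences $0\to\Omega M\to Y\to M\to0$ with $Y\in\ta$, we see that $\omega$ commutes with $\Omega$. Thus $\ta^\omega$ is defined. It satisfies $\oo_n$ by Proposition \ref{twist}, and in particular it satisfies the octahedral axiom.

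Suppose that $\ta^\omega$ satisfies $\oo_{n+1}$. By the proof of Lemma \ref{cofree} there is a morphism $E_0\to E_{-1}$ of factorizations over $k$ such that the image of $HE_0\to HE_{-1}$ is $k$ in degree zero. Let $M_i\in\ab_0$ be the image of
$$
E_0\otimes\sigma_i\to E_{-1}\otimes\sigma_{n+1}.
$$
Then $M_\bullet$ is an $(n+1)$-flag with $HM_\bullet=\sigma$. By Proposition \ref{twist}, $\omega$ lifts to the flag ${\sf i}M_\bullet$. By Lemma \ref{kappa} iii), the second component of this lift is a morphism of flags $\sigma\to J\sigma$ which represents $\eta$ on all subquotients. This contradicts Proposition \ref{class}.
\end{proof}

\begin{Co}
Over every field there is a Verdier triangulated category containing a pair of composable morphisms which has no good octahedron.
\end{Co}

\begin{proof}
Take $n=2$ in Theorem \ref{thmB} and apply Proposition \ref{bbd}.
\end{proof}

These examples also show that the hypotheses in Theorem \ref{thmA} are needed. The functor $L$ exists for the pseudo-triangulated structure associated to any Puppe triangulation, so by \cite{CILLSZ} condition (C) cannot be omitted from part b). By Theorem \ref{thmB}, if $\varphi$ is not surjective then no condition $\oo_n$ implies the next one. Finally, by Example \ref{ex} (2), even all the conditions $\oo_n$ together do not imply that a triangulation is a Toda triangulation.

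\end{document}
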